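# Uniqueness without Ergodicity for Reversible Markov Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite reversible Markov chain, the mixing time is comparable to the worst-case hitting time of large sets, and hence to the time needed for time averages to mix. Anderson, Duanmu and Smith extended the hitting-time comparison to strong Feller chains. We show that the underlying principle, that reversibility makes time averaging unnecessary, fails even qualitatively for Feller processes. For every $d\ge3$ we construct a finite-range stochastic Ising model on $\mathbb Z^d$ that has exactly one stationary measure but is not ergodic. This answers the reversible case of a question of Liggett. The rates are bounded and strictly positive, but they depend on the site and are not bounded away from zero. The failure cannot be periodic: for a reversible Feller process on a compact space with a unique stationary measure, convergence can fail only on a set of times of density zero.

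## 1. Introduction

A Markov process can approach equilibrium in two senses. Its law at time $t$ may converge, or only the average of its laws over $[0,t]$. For finite reversible chains in continuous time, the two take equally long up to a universal constant [1]. Since hitting times control time averages, this is closely tied to the theorem of Peres and Sousi [18] and Oliveira [17] that the mixing time is comparable to the worst-case hitting time of large sets. Anderson, Duanmu and Smith [2] carried that theorem to general state spaces under the strong Feller property, and they observe that most samplers in use lack this property. We ask what survives for processes that are only Feller.

The basic examples are Gibbs samplers with infinitely many coordinates, known as stochastic Ising models. For these, convergence means convergence of the law of each finite set of spins. Time averages have a common limit from all starting points exactly when the stationary measure is unique. The principle therefore becomes:

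> *A reversible process with a unique stationary measure converges to it from every starting point.*

Without the word "reversible", this is a question of Liggett [14, Chapter I], and the counterexamples in [5, 12] are periodic. Reversibility excludes that mechanism (Theorem 2.2). Our main result, Theorem 2.1, shows that the statement is nevertheless false, already for a finite-range spin system on $\mathbb Z^3$.

### 1.1. Signals from Infinity

Call a spin in its higher-energy state *fuel*. A reversible system can send a signal along a line at positive speed by burning fuel, with a timing error of order the square root of the distance. In three dimensions, $\lambda^2$ such lines can merge into one each time the distance to the origin shrinks by a factor $\lambda$. Passing on the median arrival time then removes error faster than the lines create it. A signal started arbitrarily far away thus reaches the origin at an almost deterministic time.

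Noise destroys the fuel near the origin long before the signal arrives. We therefore divide space into blocks, and let the signal open gates through which the next block is refuelled just before it is needed. The gates become slower with distance. This prevents a steady supply of free energy from infinity and forces uniqueness of the stationary measure.

### 1.2. Related Literature

#### 1.2.1. Mixing and Hitting Times

The results of [2] were extended to Metropolis–Hastings chains and finite-dimensional Gibbs samplers in [3]. For a recent application of the hitting-time criterion, see [6]. These works concern total variation on the whole state space. Our result concerns local convergence in infinite volume.

#### 1.2.2. Ergodicity of Particle Systems

Uniqueness implies ergodicity for attractive systems [14, Chapter III]. It also does so for finite-range systems on $\mathbb Z$ with bounded rates, whose limit points are always stationary [15, 19]. Building on the free-energy method of Holley [9] and Holley and Stroock [10], Jahnel and Köppl [11] proved the implication for reversible systems in dimensions one and two, under assumptions that include a uniform lower bound on the rates.

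Chassaing and Mairesse [5] found a non-ergodic probabilistic cellular automaton with a unique invariant measure. Jahnel and Külske [12] found a particle system of infinite range with the same property in $d\ge3$. Neither is reversible, and we know of no earlier reversible example among particle systems.

Several ingredients of our construction are borrowed: kinetic constraints [8], fuel-driven reversible computation [4], restoration by majority vote [16], and the encoding of particles as parities of edge spins [13]. The uniqueness proof is a conditional form of the method of [9, 10].

### 1.3. Overview of the Paper

Section 2 states the results and proves Theorem 2.2. Section 3 constructs the model, and Section 4 proves that its stationary measure is unique. Section 5 estimates the hitting times of the signal, and Section 6 uses them to prove non-ergodicity. Section 7 gives a consequence for finite samplers. A random walk estimate is deferred to the appendix.

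## 2. Preliminaries and Main Results

For $\sigma\in\{0,1\}^{\mathbb Z^d}$, let $\sigma^u$ be $\sigma$ with the spin at $u$ flipped. Let $H$ be a formal Hamiltonian with bounded, finite-range interactions.

**Definition 1.** A *finite-range stochastic Ising model* is a spin system whose flip rates $c(u,\sigma)$ depend only on spins within a fixed distance of $u$ and satisfy, for some constant $C$,
$$0<c(u,\sigma)\le C,\qquad c(u,\sigma)=c(u,\sigma^u)\,e^{-(H(\sigma^u)-H(\sigma))}.$$

Such rates define a Feller semigroup $(P_t)$, which can be constructed from independent marked Poisson clocks. Every Gibbs measure of $H$ is reversible for it [14, Chapter IV].

**Definition 2.** A Feller process is *ergodic* if it has a stationary measure $\pi$ such that $P_t(\sigma,\cdot)\to\pi$ weakly for every $\sigma$.

We write $\|\mu-\nu\|_\Lambda$ for the total variation distance between the marginals on a finite set $\Lambda$.

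**Theorem 2.1.** *For every $d\ge3$, there is a finite-range stochastic Ising model on $\mathbb Z^d$ with the following properties.*

1. *It has exactly one stationary measure $\pi$, and $\pi$ is reversible.*
2. *There are a configuration $\sigma_*$ and finite sets $\Lambda_1,\Lambda_2,\dots$ such that*
$$\limsup_{t\to\infty}\|P_t(\sigma_*,\cdot)-\pi\|_{\Lambda_j}\ge1-2^{-j}\qquad\text{for all }j.$$

*In particular the process is not ergodic, and $P_t(\sigma_*,\cdot)$ has a non-stationary weak limit point.*

The next result shows that the exceptional times in such an example must be sparse.

**Theorem 2.2.** *Let $(P_t)$ be a Feller semigroup on a compact metric space. Suppose that it has a unique stationary measure $\pi$ and that $\pi$ is reversible. Then for every continuous $f$,*
$$\lim_{T\to\infty}\ \sup_x\ \frac1T\int_0^T|P_tf(x)-\pi(f)|\,dt=0 .$$

*Proof.* Every weak limit of laws averaged over longer and longer times is stationary. Hence $T^{-1}\int_0^TP_th\,dt\to\pi(h)$ uniformly for each continuous $h$. Put $g=f-\pi(f)$, fix $s$, and take $h=|P_sg|$. Since $|P_{t+s}g|\le P_th$, the limit superior in question is at most $\pi(|P_sg|)$.

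By the spectral theorem, $P_sg$ converges in $L^2(\pi)$ to the projection of $g$ onto the invariant functions. These functions are constant, since otherwise conditioning $\pi$ on an invariant set would give a second stationary measure. Thus $\pi(|P_sg|)\to0$. ∎

In the model of Theorem 2.1, every non-empty open set also has a bounded worst-case expected hitting time, because the rates are bounded and positive. So neither this hitting condition nor uniform convergence of time averages implies mixing.

## 3. Construction of the Process

### 3.1. Cells and Links

We use a countable set of *cells* and a set of *links*, each joining two cells. Every cell $x$ carries a bit $\eta_x$, and every link $e$ carries a bit $\zeta_e$. The *move* at a cell $x$ flips $\eta_x$. The move at a link $e=\{x,y\}$ flips $\zeta_e$, $\eta_x$ and $\eta_y$ together. Set
$$\epsilon=\tfrac1{100},\qquad p=\tfrac{\epsilon}{1+\epsilon},\qquad H=\log(1/\epsilon)\sum_x\eta_x .$$
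Let $\pi$ be the product measure under which $\eta_x=1$ with probability $p$ and $\zeta_e$ is uniform.

Define spins by
$$\sigma_e=\zeta_e,\qquad \sigma_x=\eta_x+\sum_{e\ni x}\zeta_e \pmod 2. \tag{3.1}$$
This change of variables is a local bijection, and each move flips exactly one spin. We may therefore work with $(\eta,\zeta)$ throughout.

Each link has a Poisson clock. When it rings, the link's move is performed if the two end cells differ. The effect on $\eta$ is to *exchange* their values.

### 3.2. Wires

Fix an integer $\lambda\ge100$, and put $b=\lambda^2$ and $\theta=\lambda^{-2/3}/2000$. We take $\lambda$ so large that
$$2e^{-2b\theta^2}\le\theta. \tag{3.2}$$

A *wire of half-length $m$* is a sequence of cells $c_1,\dots,c_{2m}$ with speeds $r_1,\dots,r_{2m}$. The cell $c_m$ is its *tap*. Each wire has $b$ *inputs*, which are taps of other wires, and it is *enabled* when at least $b/2$ of its inputs equal $0$.

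The cell $c_i$ flips from $1$ to $0$ at rate $r_i$, and from $0$ to $1$ at rate $\epsilon r_i$, provided that both of the following hold:

- $c_{i-1}$ equals $0$ (for $i=1$, the wire is enabled);
- $c_{i+1}$ equals $1$ (for $i=2m$, there is no condition).

We call these transitions *wire flips*. They preserve the set of states $0^X1^{2m-X}$. The *front* $X$ is then a birth–death chain with a drift to the right, whose steps between $0$ and $1$ occur only while the wire is enabled. The tap equals $0$ exactly when $X\ge m$.

### 3.3. Blocks

Put
$$\ell_k=\lambda^{k+1}-\lambda^k,\qquad w_k=\lambda^{2k/3},\qquad a_k=10\theta w_k=w_{k-1}/200 .$$
Below we choose integers $k_0<k_1<\cdots$ with $k_{j+1}\ge2k_j$. The integer $k_0$ is large in terms of $\lambda$. Let $Z_j=\lambda^{k_j+1}$. For $j\ge1$, *block $j$* occupies the box
$$R_j=\{0,\dots,Z_j\}^2\times\{Z_{j-1}+1,\dots,Z_j\}.$$
It has the following parts.

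**Relay wires.** For $k_{j-1}<k\le k_j$ and $y\in\{0,\dots,\lambda^k-1\}^2$, there is a wire $(k,y)$ of *level* $k$ and half-length $\ell_k$. Its tap has speed $1/w_k$, and its other cells have speed $1$. Its inputs are the taps of the wires $(k+1,\lambda y+y')$, for $y'\in\{0,\dots,\lambda-1\}^2$. For $i\le\ell_k$, the cells $c_i$ and $c_{2\ell_k+1-i}$ are placed at
$$(\lfloor yz/\lambda^k\rfloor,z),\qquad z=\lambda^{k+1}+1-i .$$
Distinct relay wires occupy distinct sites. Consecutive cells are within sup-distance $1$, and $c_1$ is within sup-distance $\lambda$ of its inputs.

**Control wires.** Put $q_j=j+7$. If $j\ge2$, there are $q_j$ control wires, each of half-length $Z_j-Z_{j-1}$ and with all speeds equal to $2$. The $i$-th has the same inputs as the relay wire $(k_j,(i,0))$, and we say that it has level $k_j$. It runs down the column over $(\lambda i,0)$ from height $Z_j$ to height $Z_{j-1}+1$, and then back up.

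**Tank and bus.** Each site of $R_j$ holds one *tank* cell and one *bus* cell. Neighbouring tank cells of the block are joined by links of rate $1$, and so are neighbouring bus cells. Let $B_j$ be the set of wire cells and tank cells of the block. Each cell of $B_j$ is joined to the bus cell at its site by a link of rate $s_j$, called a *contact*.

**Gates.** If $j\ge2$ and $1\le i\le q_j$, a link of rate $1/(jq_j)$ joins the tank cell at $(\lambda i,0,Z_{j-1}+1)$ to the bus cell of block $j-1$ directly below it. This *gate* belongs to block $j$. It acts only while it is *open*, meaning that the tap of the $i$-th control wire equals $0$.

**Noise.** Every cell and link of block $j$ has a further clock of rate $\kappa_j>0$. When it rings, the corresponding move is performed with probability $\min(1,e^{-\Delta H})\ge\epsilon^2$, where $\Delta H$ is the change in energy.

Each of these transitions satisfies detailed balance for $\pi$, since the constraint on a move never involves a bit that the move changes.

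Each site carries at most $6$ cells, and the links can be assigned to sites with at most $12$ per site. Replace each site by a $3\times3\times3$ cube, and place the spins (3.1) at distinct points of these cubes. Embed $\mathbb Z^3$ in $\mathbb Z^d$, and let all unused spins flip independently at rate $1$. The result is a finite-range stochastic Ising model. The unused spins evolve independently of the rest and converge uniformly to their product measure. They affect neither assertion of Theorem 2.1, so we ignore them.

### 3.4. Choice of Parameters

Let $I_j$ be the finite set of cells and links in blocks $1,\dots,j$. Put
$$\delta_j=2^{-j}/100,\qquad k_j'=k_j+1+\lfloor k_j/4\rfloor,\qquad D_j=2\lambda^{k_j'},\qquad L_j=\ell_{k_{j+1}}/6 .$$

Take $k_1=2k_0$, and suppose that $k_j$ has been chosen. Let $C_j$ be the constant of Lemma A.1, which does not depend on $k_{j+1}$ or $s_j$. Choose $N_j$ so that a Poisson variable of mean $N_j$ is less than $|B_j|$ with probability at most $\delta_j$. Next choose $s_j\in(0,1]$ with
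$$s_j|B_j|D_j\le\delta_j,\qquad 20N_j|B_j|C_j\,s_j\le\delta_j. \tag{3.3}$$
Then choose $k_{j+1}\ge2k_j$ with
$$N_j/s_j\le L_j,\qquad 20N_j|B_j|C_j\,D_{j+1}L_j^{-3/2}\le\delta_j. \tag{3.4}$$
This is possible because $D_{j+1}L_j^{-3/2}=O(\lambda^{-k_{j+1}/4})$. Finally, choose $\kappa_j>0$ with
$$\kappa_j\le1/(jq_j),\qquad \kappa_j|I_j|D_{j+1}\le\delta_j. \tag{3.5}$$

## 4. Uniqueness of the Stationary Measure

The blocks outside $I_j$ can change the rates of the moves in $I_j$, but this cannot increase the conditional relative entropy of $I_j$. Only the gates can do that, and they are slow.

**Theorem 4.1.** *The measure $\pi$ is the only stationary measure.*

*Proof.* Start the process from a stationary measure $\nu$, and fix $j$. Call the bits in $I_j$ *inner* and the others *outer*. The gates of block $j+1$ are the only moves that change both inner and outer bits. No other outer move has a rate depending on inner bits. By (3.5), the exchange and noise clocks of these gates have total rate at most $2/(j+1)$.

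Let $\rho_t$ be the conditional law of the inner configuration at time $t$, given the following data:

- the initial outer configuration;
- all outer clocks and their marks, including those of the gates of block $j+1$;
- for each ring of one of these gates up to time $t$, the value of its inner end just before the ring.

These data determine the outer trajectory up to time $t$. Between gate rings, $\rho_t$ therefore solves the forward equation of a finite chain with time-dependent rates. That chain is reversible for the marginal $\pi_j$ of $\pi$ on $I_j$.

For a law $\rho$ on the inner configurations, write $f=\rho/\pi_j$, and let $\mathrm{Ent}(\rho)$ be its relative entropy with respect to $\pi_j$. For a move $u$ of block $i\le j$, set
$$Q_u(\rho)=\sum_\omega\pi_j(\omega)\Big(\sqrt{f(\omega^u)}-\sqrt{f(\omega)}\Big)^2 .$$
The move $u$ has rate at least $\kappa_i\epsilon^2$. We use the standard formula for entropy dissipation and the inequality $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$. They show that, between gate rings,
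$$\tfrac{d}{dt}\mathrm{Ent}(\rho_t)\le-\kappa_i\epsilon^2Q_u(\rho_t).$$

At a gate ring, we condition on one bit and then give it a known value. By the chain rule, this increases the expected relative entropy by at most $\log(1/p)$. Consequently
$$\kappa_i\epsilon^2\int_0^T\mathbb E\,Q_u(\rho_t)\,dt\le\log\frac1{\min\pi_j}+\frac{2T\log(1/p)}{j+1}.$$

The function $Q_u$ is convex, and $\mathbb E\rho_t$ is the marginal $\nu_j$ of $\nu$ on $I_j$. Dividing by $T$ and letting $T\to\infty$ gives
$$Q_u(\nu_j)\le\frac{2\log(1/p)}{\kappa_i\epsilon^2(j+1)}.$$
Since $\pi$ is a product measure, convexity also gives $Q_u(\nu_{i'})\le Q_u(\nu_j)$ for $i\le i'\le j$. Letting $j\to\infty$, we find that $\nu_{i'}/\pi_{i'}$ is invariant under every move in $I_{i'}$. These moves connect all configurations on $I_{i'}$. Hence $\nu_{i'}=\pi_{i'}$ for every $i'$. ∎

## 5. Hitting Times of the Signal

Fix $n$. The *isolated process* consists of the wire cells of blocks $1,\dots,n$. They all start at $1$ and undergo wire flips only. The wires of level $k_n$ are permanently enabled.

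A wire does not influence its inputs. The relay wires of a given level therefore have independent, identically distributed trajectories. For a relay wire, let $T$ be the first time that its tap equals $0$.

### 5.1. Medians Remove the Timing Error

We define times $t_k$ by downward induction, starting from $t_{k_n+1}=0$. Given $t_{k+1}$, put
$$\alpha_k=t_{k+1}-a_{k+1},\qquad\beta_k=t_{k+1}+a_{k+1},$$
except that $\alpha_{k_n}=\beta_{k_n}=0$. A wire of level $k$ has a *timely start* if it is disabled on $[0,\alpha_k)$ and enabled throughout $[\beta_k,\beta_k+5\ell_k]$. This event depends only on its inputs.

**Lemma 5.1.** *There are deterministic times $t_k$, for $k_0<k\le k_n$, with*
$$\ell_k\le t_k-t_{k+1}\le1.1\,\ell_k, \tag{5.1}$$
*such that every wire has a timely start with probability at least $1-\theta$, and every relay wire of level $k$ satisfies*
$$\mathbb P(T\le t_k-a_k)\le\tfrac12-\theta, \tag{5.2}$$
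$$\mathbb P\big(\text{the tap equals }0\text{ throughout }[t_k+a_k,\,t_k+\ell_k]\big)\ge\tfrac12+\theta. \tag{5.3}$$

*Proof.* Wires of level $k_n$ always have a timely start. Suppose that (5.2) and (5.3) hold at level $k+1$. Since $a_{k+1}+5\ell_k\le\ell_{k+1}$, Hoeffding's inequality and (3.2) show that a wire of level $k$ has a timely start with probability at least $1-\theta$.

It remains to deduce the claims at level $k$. Drop the subscript $k$ from $\ell,w,a,\alpha,\beta$, and put $v=1-\epsilon$. Note that $0\le\beta-\alpha\le w/100$. Write $\mathbb P'$ for probability conditional on a timely start.

*Reaching the slow step.* Let $A$ be the first time that the front $X$ equals $\ell-1$. Until time $A$, the front is dominated by a walk started at $1$ at time $\alpha$ and reflected at $1$. From time $\beta$ on, it dominates a walk started at $0$ and reflected at $0$. Both walks jump right at rate $1$ and left at rate $\epsilon$. Their passage times to $\ell-1$ have mean $\ell/v+O(1)$ and variance $O(\ell)$. Since $\sqrt\ell=o(w)$, Chebyshev's inequality gives, for $k_0$ large,
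$$\mathbb P'(A\in J)\ge0.99,\qquad J=\big[\alpha+\ell/v-w/50,\ \alpha+\ell/v+w/50\big].$$

*Crossing the slow step.* Let $F(t)=\mathbb P'(T\le t)$, and let $\gamma$ be the right endpoint of $J$. We have
$$F'(t)=w^{-1}\,\mathbb P'(X_t=\ell-1,\ T>t)\le w^{-1}.$$
In particular $F(\gamma)\le0.01+|J|/w=0.05$.

Suppose that $A\in J$ and $\gamma\le t\le\gamma+3w$. Between times $A$ and $\min(t,T)$, the distance $\ell-1-X$ is a birth–death chain started at $0$, with upward rate $\epsilon$ and downward rate $1$. Such a chain is stochastically below its stationary law, so it is positive at any given time with probability at most $\epsilon$. Therefore
$$F'(t)\ge\frac{0.99-F(t)-\epsilon}{w}=\frac{0.98-F(t)}{w}\qquad(\gamma\le t\le\gamma+3w).$$

Let $t_k$ be the time at which $F$ reaches $1/2$. The two bounds on $F'$ give
$$\gamma+0.45w\le t_k\le\gamma+1.05w .$$
Thus $t_k-t_{k+1}=\ell/v+O(w)$, which implies (5.1). Since $a=10\theta w\le w/10$, we have $F\le0.6$ and $F'\ge0.3/w$ on $[t_k-a,t_k+a]$. Hence
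$$F(t_k-a)\le\tfrac12-3\theta,\qquad F(t_k+a)\ge\tfrac12+3\theta .$$
The first inequality gives (5.2), since the start fails to be timely with probability at most $\theta$.

*Staying across.* After a timely start, $T\ge\alpha$ and $t_k+\ell\le\alpha+3\ell$. From time $T$ until its first return to $\ell-1$, the front is a walk on $\{\ell,\dots,2\ell\}$ with a drift to the right. Its expected time at $\ell$ during a period of length $3\ell$ is $O(1+\ell\epsilon^\ell)=O(1)$. It steps from $\ell$ to $\ell-1$ at rate $\epsilon/w$. The probability of a return by time $t_k+\ell$ is therefore $O(1/w)\le\theta$.

The probability in (5.3) is thus at least $(1-\theta)(\frac12+2\theta)\ge\frac12+\theta$. ∎

### 5.2. Deadlines for the Blocks

Define a final time and a deadline for each block by
$$t_*=t_{k_0+1},\qquad \tau_j=t_{k_j'}-a_{k_j'}\quad(1\le j<n),\qquad \tau_n=\tau_{n+1}=0 .$$
By (5.1), $t_*-t_k\le1.1\lambda^k$ for $k_0<k\le k_n+1$. Hence
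$$0\le t_*-\tau_j\le D_j\qquad(1\le j\le n+1). \tag{5.4}$$
The bound $D_j$ does not depend on $n$. For fixed $j$, the deadline $\tau_j$ tends to infinity with $n$.

**Lemma 5.2.** *Let $j<n$. Then $\tau_{j+1}\le\tau_j-2L_j$. In the isolated process, each of the following events has probability at least $1-\delta_j$.*

- *(a) All relay taps of level $k_j+1$ equal $1$ throughout $[0,\tau_j]$.*
- *(b) Some control wire of block $j+1$ has tap equal to $0$ throughout $[\tau_j-2L_j,\tau_j]$.*

*Proof.* (a) Let $\phi_k=\mathbb P(T\le\tau_j)$ for a relay wire of level $k$. By (5.2), $\phi_{k_j'}\le\frac12-\theta$. A tap cannot reach $0$ before at least $b/2$ of its inputs have done so. Hoeffding's inequality gives $\phi_{k_j'-1}\le\theta\le1/16$. Whenever $\phi_k\le1/16$, a union bound gives
$$\phi_{k-1}\le2^b\phi_k^{b/2}\le\phi_k^2 .$$
There are $\lambda^{2k_j+2}$ relay taps of level $k_j+1$. So (a) fails with probability at most
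$$\lambda^{2k_j+2}\,16^{-2^{\lfloor k_j/4\rfloor-1}}.$$
This is at most $\delta_j$ for $k_0$ large, because $k_j\ge2^jk_0$.

(b) Write $K=k_{j+1}$, $\ell=\ell_K$ and $\beta=\beta_K$, so that $2L_j=\ell/3$. Since $k_j'\le K<k_{j+1}'$, (5.1) gives
$$\tau_{j+1}\le\beta,\qquad \tau_j\ge t_K-a_K\ge\beta+0.99\ell,\qquad \tau_j\le t_*\le\beta+2\ell .$$
This proves the first assertion of the lemma. It also places $[\tau_j-2L_j,\tau_j]$ inside $[\beta+0.6\ell,\beta+5\ell]$.

A control wire has half-length $m\le1.02\ell$, and its front has drift $2v=1.98$. After a timely start, the front passes $1.1m$ by time $\beta+0.6\ell$ and then stays at or above $m$ until time $\beta+5\ell$, with probability tending to $1$ as $K\to\infty$. Each control wire therefore succeeds with probability at least $1/2$.

The control wires of the block are independent, because their inputs lie in disjoint subtrees. They all fail with probability at most $2^{-q_{j+1}}\le\delta_j$. ∎

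## 6. Failure of Ergodicity

Let $\sigma_*$ be the configuration with $\eta=1$ on the odd blocks, $\eta=0$ on the even blocks, and $\zeta=0$. Fix an odd integer $n$. We run the full process from $\sigma_*$, and we run the isolated process with the same wire clocks.

Say that block $j$ is *ready* if, in the full process:

- every cell of $B_j$ equals $1$ at time $\tau_j$;
- its wire cells agree with those of the isolated process throughout $[\tau_j,t_*]$.

Say that block $j$ is *quiet* if none of its contacts rings during $[\tau_j,t_*]$, and none of its noise clocks rings during the last $D_{j+1}$ units of time before $t_*$. By (3.3), (3.5) and (5.4),
$$\mathbb P(\text{block }j\text{ is not quiet})\le2\delta_j\qquad(j\le n+1). \tag{6.1}$$

### 6.1. The First Block

**Lemma 6.1.** *Outside an event of probability $\delta_n$, if blocks $n$ and $n+1$ are quiet then block $n$ is ready.*

*Proof.* The set $B_n$ starts with all cells equal to $1$. Each wire of level $k_n+1$ starts with its front at $2\ell$, where $\ell=\ell_{k_n+1}$. Note that $t_*\le1.1\lambda^{k_n+1}\le\ell$.

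If block $n+1$ is quiet, the tap of such a wire can become $1$ by time $t_*$ only after at least $\ell$ backward steps. These occur at rate at most $\epsilon$. The probability that this happens to any of the wires is at most $\lambda^{2k_n+2}(e\epsilon)^\ell\le\delta_n$.

Otherwise the wires of level $k_n$ are enabled throughout $[0,t_*]$. If block $n$ is quiet, its wires then evolve exactly as in the isolated process. ∎

### 6.2. Refuelling the Next Block

**Lemma 6.2.** *Let $j<n$. Outside an event of probability $4\delta_j$, if block $j+1$ is ready and blocks $j$ and $j+1$ are quiet, then block $j$ is ready.*

*Proof.* Consider the interval
$$U=[\tau_j-N_j/s_j,\ \tau_j].$$
By (3.4), $U\subset[\tau_j-L_j,\tau_j]$. We discard the failures of events (a) and (b) in Lemma 5.2, which cost $2\delta_j$. We will discard two further events, each of probability at most $\delta_j$.

*Step 1: the bus delivers only ones.* Let $G$ be the union of the bus of block $j$ and the tank of block $j+1$. Given a bus cell $y$ and a time $t\in U$, trace a path backwards from $(y,t)$ to time $\tau_{j+1}$. The path crosses a link inside $G$ whenever that link rings. For a gate, we also require that it be open in the isolated process.

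Call $(y,t)$ *suspect* if either of the following occurs:

- a contact of block $j$ rings at the cell occupied by the path;
- the path ends in the bus at time $\tau_{j+1}$.

Under the hypotheses of the lemma, a pair that is not suspect has $\eta_y(t-)=1$. Indeed, the gates then open at the same times in both processes, and no noise or contact affects the path. The value at $(y,t)$ is thus the value of a tank cell of block $j+1$ at time $\tau_{j+1}$, which is $1$.

Condition on the isolated process, and assume (b). The path is a random walk on $G$ with symmetric, time-dependent rates, and it is independent of the contact clocks. One gate stays open during its first $L_j$ units of time. Its total duration lies between $L_j$ and $D_{j+1}$, by Lemma 5.2 and (5.4). Each bus cell has at most $5$ contacts. By Lemma A.1,
$$
\begin{aligned}
\mathbb P\big((y,t)\text{ is suspect}\big)&\le5s_j\int_0^{D_{j+1}}C_j\big(1+\min(h,L_j)\big)^{-3/2}dh+C_jL_j^{-3/2}\\
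&\le10C_j\big(s_j+D_{j+1}L_j^{-3/2}\big).
\end{aligned}
$$

The contacts of block $j$ ring $N_j|B_j|$ times on average during $U$. Whether $(y,t)$ is suspect depends only on contact rings strictly before $t$. By (3.3) and (3.4), the expected number of contact rings in $U$ at suspect pairs is at most $\delta_j$. We discard the event that there is one. Every contact ring in $U$ now sets its cell in $B_j$ to $1$.

*Step 2: the block fills.* List the wire cells of block $j$ in decreasing order of level, listing each wire from its first cell to its last. At each time, define a *target* in $B_j$ as follows:

- it is the first wire cell equal to $0$, if there is one;
- otherwise it is the first tank cell equal to $0$, in some fixed order;
- if there is neither, it is a fixed cell of $B_j$.

The target just before time $t$ is predictable. Hence the contact rings at the target form a Poisson process of rate $s_j$. By the choice of $N_j$, there are at least $|B_j|$ of them in $U$, outside an event of probability $\delta_j$. We discard that event too.

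Block $j+1$ is ready and (a) holds, so all inputs to the wires of level $k_j$ equal $1$ during $U$. A wire cell equal to $1$ therefore cannot flip if every earlier cell in the list equals $1$. It follows that the initial run of ones in the list never shortens during $U$. It lengthens at each ring at a target wire cell.

Once all wire cells equal $1$, the gates of block $j$ are closed. From then on, the number of zeros in the tank cannot increase, and it decreases at each ring at the target until it vanishes. Thus $|B_j|$ rings at the target suffice, and every cell of $B_j$ equals $1$ at time $\tau_j$.

*Step 3: the processes agree.* By (a), the wire cells of block $j$ also equal $1$ at time $\tau_j$ in the isolated process. During $[\tau_j,t_*]$, they have the same inputs and the same wire clocks in both processes. Since block $j$ is quiet, nothing else acts on them. Hence block $j$ is ready. ∎

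### 6.3. Proof of Theorem 2.1

The first assertion is Theorem 4.1. For the second, fix $j$ and let $n>j$ be odd. By (6.1) and Lemmas 6.1 and 6.2, block $j$ fails to be ready with probability at most
$$\delta_n+\sum_{i\ge j}6\delta_i\le13\delta_j .$$

Let $E_j$ be the event that $\eta=1$ on $B_j$. By (3.1), it depends on a finite set $\Lambda_j$ of spins. We have
$$P_{\tau_j}(\sigma_*,E_j)\ge1-13\delta_j,\qquad \pi(E_j)=p^{|B_j|}\le2^{-j-1}.$$
The difference is at least $1-2^{-j}$. Since $\tau_j\to\infty$ as $n\to\infty$, the second assertion follows.

Any weak limit point along the times $\tau_1$ differs from $\pi$. By Theorem 4.1, it is not stationary. ∎

## 7. Statistical Applications and Extensions

### 7.1. Finite Samplers

The theorem also has a finite-volume form. Let $P^{[n]}_t$ be the dynamics that uses only the moves in $I_{n+1}$. For each value of the frozen bits, it is an irreducible finite chain, reversible for the marginal of $\pi$. Let $f$ be the indicator of $E_1$.

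**Corollary 7.1.** *We have*
$$\lim_{T\to\infty}\ \sup_n\ \sup_\sigma\ \frac1T\int_0^T|P^{[n]}_tf(\sigma)-\pi(f)|\,dt=0 .$$
*However, for odd $n>1$ there are times $t(n)\to\infty$ such that $P^{[n]}_{t(n)}f(\sigma_*)-\pi(f)\ge1/2$.*

*Proof.* Section 6 uses only the moves in $I_{n+1}$, which gives the second claim.

For the first, take sequences $T_i\to\infty$, $n_i$ and $\sigma_i$. If $n_i$ is bounded, the claim follows from convergence of finite chains. If $n_i\to\infty$, then $P^{[n_i]}_sh\to P_sh$ uniformly for every $s$ and every continuous $h$, because the rates are bounded and of finite range. Every weak limit of the time-averaged laws is therefore stationary for $(P_t)$, and so equals $\pi$. The proof of Theorem 2.2 now applies. ∎

Thus, for one fixed local statistic, time averages have small bias after a time that does not depend on the dimension of the sampler. The burn-in time for the same statistic is unbounded.

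### 7.2. Open Problems

Our construction uses small, site-dependent rates both to store fuel and to limit its flow. It does not decide whether a stochastic Ising model with a unique stationary measure must be ergodic when its rates are translation invariant, or when they are bounded away from zero. By Theorem 2.2, a counterexample in either class could also fail to converge only on a set of times of density zero.

## References

1. D. Aldous. Some inequalities for reversible Markov chains. *J. London Math. Soc.* 25 (1982).
2. R. M. Anderson, H. Duanmu and A. Smith. Mixing times and hitting times for general Markov processes. arXiv:1810.06087.
3. R. M. Anderson, H. Duanmu and A. Smith. Mixing and hitting times for Gibbs samplers and other non-Feller processes. Preprint (2019).
4. C. H. Bennett. The thermodynamics of computation—a review. *Internat. J. Theoret. Phys.* 21 (1982).
5. P. Chassaing and J. Mairesse. A non-ergodic probabilistic cellular automaton with a unique invariant measure. *Stochastic Process. Appl.* 121 (2011).
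6. Y. Chen and Y. Peres. Mixing time under monotone censoring. arXiv:2609.16515.
7. P. Diaconis and L. Saloff-Coste. Nash inequalities for finite Markov chains. *J. Theoret. Probab.* 9 (1996).
8. G. H. Fredrickson and H. C. Andersen. Kinetic Ising model of the glass transition. *Phys. Rev. Lett.* 53 (1984).
9. R. Holley. Free energy in a Markovian model of a lattice spin system. *Comm. Math. Phys.* 23 (1971).
10. R. Holley and D. Stroock. In one and two dimensions, every stationary measure for a stochastic Ising model is a Gibbs state. *Comm. Math. Phys.* 55 (1977).
11. B. Jahnel and J. Köppl. On the long-time behaviour of reversible interacting particle systems in one and two dimensions. *Probab. Math. Phys.* (2025).
12. B. Jahnel and C. Külske. A class of nonergodic interacting particle systems with unique invariant measure. *Ann. Appl. Probab.* 24 (2014).
13. A. Kitaev. Fault-tolerant quantum computation by anyons. *Ann. Physics* 303 (2003).
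14. T. M. Liggett. *Interacting Particle Systems.* Springer, 1985.
15. T. S. Mountford. A coupling of infinite particle systems. *J. Math. Kyoto Univ.* 35 (1995).
16. J. von Neumann. Probabilistic logics and the synthesis of reliable organisms from unreliable components. In *Automata Studies*, Princeton, 1956.
17. R. I. Oliveira. Mixing and hitting times for finite Markov chains. *Electron. J. Probab.* 17 (2012).
18. Y. Peres and P. Sousi. Mixing times are hitting times of large sets. *J. Theoret. Probab.* 28 (2015).
19. A. F. Ramírez and S. R. S. Varadhan. Relative entropy and mixing properties of interacting particle systems. *J. Math. Kyoto Univ.* 36 (1996).

## Appendix A. A Random Walk Bound

Let $G$ be the union of the bus of block $j$ and the tank of block $j+1$. Consider the walk on $G$ that crosses each link inside $G$ at that link's rate. The gates open and close according to a deterministic schedule.

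**Lemma A.1.** *There is a constant $C_j$, depending only on $\lambda$, $j$ and $k_j$, with the following property. If one gate is open throughout $[0,L_j]$, then for every starting cell and every $h\ge0$, the walk is in the bus at time $h$ with probability at most*
$$C_j\big(1+\min(h,L_j)\big)^{-3/2}.$$

*Proof.* All norms are taken with respect to counting measure, and $C$ denotes constants depending only on $\lambda$, $j$ and $k_j$. Put $R=Z_{j+1}$, so that $L_j\le R^2$. Let $\mathcal E$ be the Dirichlet form of the tank, the bus and the open gate.

The tank is a box in $\mathbb Z^3$ with sides between $R/2$ and $2R$. Functions on it satisfy the Nash inequality (see [7])
$$\|f\|_2^{10/3}\le C\big(\mathcal E(f)+R^{-2}\|f\|_2^2\big)\|f\|_1^{4/3}. \tag{A.1}$$
Every bus cell is joined to the tank by a path of length at most $C$ whose rates are at least $1/C$. Hence
$$\|f\|_{\ell^2(G)}^2\le C\big(\mathcal E(f)+\|f\|_{\ell^2(\mathrm{tank})}^2\big).$$
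We also have $\mathcal E(f)\le C\|f\|_1^2$. Together these bounds extend (A.1) to functions on $G$.

Let $f_h$ be the law of the walk at time $h\le L_j$. Opening further gates only increases the Dirichlet form. By (A.1), the function $\psi(h)=e^{-2h/R^2}\|f_h\|_2^2$ satisfies $\psi'\le-\psi^{5/3}/C$. Therefore $\|f_h\|_2^2\le C(1+h)^{-3/2}$.

The rates are symmetric, so the same estimate holds for the walk with the schedule reversed. Splitting $[0,h]$ into halves and applying the Cauchy–Schwarz inequality gives $\|f_h\|_\infty\le C(1+h)^{-3/2}$. For $h>L_j$, the supremum of $f_h$ is non-increasing, since the evolution is doubly stochastic. Summing over the cells of the bus completes the proof. ∎
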